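\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Ground states in the plane]{Symmetry results for ground states of semilinear elliptic equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ground states; radial symmetry; continuous Steiner symmetrization; oscillating nonlinearities.}
\subjclass[2010]{35B06; 35B08; 35J61.}

\begin{abstract}
Let $u$ be a positive solution of $-\Delta u=f(u)$ in $\R^2$ which tends to $0$ at infinity. The known symmetry theorems ask either for a sign or monotonicity condition on $f$ near $0$, or for some decay or integrability of $u$. We prove that $u$ is radial without any of these in three situations: when the primitive $F$ of $f$ is nonpositive near $0$; when $F$ takes positive values which are not too small compared with the negative part of $f$; and, for arbitrary $f$, when the critical points of $u$ form a bounded set. The proofs use a local symmetry argument in place of moving planes, together with new estimates for $\nabla u$ on suitable level curves. A class of nonlinearities, which we describe, remains open.
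\end{abstract}

\maketitle

\section{Introduction}

This paper is about the problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll} -\Delta u=f(u),\quad u>0 & \mbox{ in } \R^2,\\ u(z)\to 0 & \mbox{ as } |z|\to\infty.\end{array}\right.
\end{equation}
We always assume that $f$ is continuous in $[0,\infty)$ and locally Lipschitz in $(0,\infty)$, and we write $F(s)=\int_0^s f$. By a \emph{ground state} we mean any $C^2$ solution of \eqref{eq}. Its energy need not be finite.

Whether every ground state is radial is a question that goes back to Gidas, Ni and Nirenberg \cite{gnn}. The method of moving planes gives a positive answer if $f$ is nonincreasing near $0$, see \cite{li,lini,sz}. Without that hypothesis the method needs precise information on $u$ at infinity, as in \cite{gnn,ab}. A different approach is Brock's continuous Steiner symmetrization \cite{brock0,brock}. It does not use the monotonicity of $f$, but it does use the integrability of the energy. The closest result to ours that we know is due to De Regibus, Esposito and Ruiz \cite{der}. Working with steady Euler flows, they obtain radial symmetry in the plane if $\nabla u\in L^2$, the critical set is connected, and $\Delta u$ has no local extrema outside a ball.

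If $f\ge0$ near $0$ then \eqref{eq} has no solution, since a positive superharmonic function in a planar exterior domain cannot tend to $0$. If $f\le 0$ near $0$, then $u$ is subharmonic near infinity and $\nabla u\in L^2$. The real difficulty is therefore a nonlinearity which changes sign in every interval $(0,\delta)$. For such $f$ we have not found any result valid for all ground states.

To state ours, let $f^-=\max\{-f,0\}$, $F^-=\max\{-F,0\}$, and
$$ M(s)=\max_{[0,s]}f^-,\qquad \omega(s)=F(s)+\max_{[0,s]}F^-.$$

\begin{thmx}\label{A}
Assume one of the following:
\begin{enumerate}
\item[(A1)] $F\le 0$ in $[0,\delta]$ for some $\delta>0$.
\item[(A2)] $f$ is Lipschitz near $0$, and there is a sequence $s_j\to0$ with
$$F(s_j)>0,\qquad \frac{s_j^3\,M(s_j)\,\omega(s_j)}{F(s_j)^2}\to0.$$
\end{enumerate}
Then every ground state is radially symmetric and strictly decreasing. That is, $u(z)=U(|z-p|)$ for some $p\in\R^2$, with $U'<0$ in $(0,\infty)$.
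\end{thmx}

Only the behavior of $f$ near $0$ is involved. Since $\omega(s)\le F(s)+sM(s)$, the limit in (A2) holds whenever $F(s_j)>j\,s_j^2M(s_j)$. For instance, let $f(s)=s^\gamma h(\log s)$ near $0$, where $\gamma\ge1$ and $h$ is any Lipschitz periodic function. Then $F(s)=s^{\gamma+1}H(\log s)$ with $H$ periodic, so (A1) holds if $H\le0$ and (A2) holds otherwise. Also $f(s)=s^\gamma\sin(1/s)$, $\gamma\ge2$, satisfies (A2), because $F(s)=s^{\gamma+2}\cos(1/s)+O(s^{\gamma+3})$.

In our second result $f$ is arbitrary.

\begin{thmx}\label{B}
Let $u$ be a ground state, and assume that:
\begin{enumerate}
\item[(B1)] there is $R>0$ such that $F(u(z))\le0$ at every critical point $z$ of $u$ with $|z|>R$.
\end{enumerate}
Then $u$ is radially symmetric and strictly decreasing. In particular, a ground state is radial if and only if its set of critical points is bounded.
\end{thmx}

Clearly (A1) implies (B1). Theorem \ref{B} does cover solutions of infinite energy, as an example in Section 5 shows.

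These theorems do not settle the planar question for every $f$. If $f$ is Lipschitz near $0$, they leave open only the case in which $F$ is positive at points arbitrarily close to $0$ while $F(s)\le Cs^2M(s)$ for all small $s$. This is smaller by a factor $s$ than the natural scale $sM(s)$. Even in that case, a nonradial ground state must have a divergent sequence of critical points where $F(u)>0$.

\medskip

The starting point of the proofs is an idea of Ruiz \cite{ruiz}, who studied compactly supported Euler flows. There the stream function solves a semilinear equation, and $f$ is neither Lipschitz nor known to be monotone at the boundary values, so that moving planes cannot be used. Ruiz applies Brock's local symmetry result instead, and then passes from local to global symmetry. In \eqref{eq} we have the same lack of information, but the boundary value is taken at infinity. In \cite{ruiz} the gradient vanishes on the boundary, so symmetrizing produces no boundary term. We show that an approximate version of this is enough: $u$ is radial provided that
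\begin{equation}\label{small}
\int_{\Gamma_j}|\nabla u|^2\,d\mathcal H^1\to0
\end{equation}
along level curves $\Gamma_j$ which exhaust the plane. To get this criterion we symmetrize with bounded speed. Brock's speed grows linearly, and would add a factor $|z|$ in \eqref{small}.

The main task is then to find such curves. For Theorem \ref{B} we use the winding of $\nabla u$, a quantitative counterpart of the degree computation in \cite[Section 2]{ruiz}. The function $P=\frac12|\nabla u|^2+F(u)$ is, up to sign, the pressure of the Euler flow $\nabla^\perp u$, and it is conjugate to the angle of $\nabla u$. Under (B1) that angle has bounded total variation along the curves $\{P=t\}$, $t>0$, outside a fixed compact set. A new integral identity turns this into \eqref{small}. Under (A2) we argue differently, and bound the diameter of the connected components of $\{u>s\}$ by a sliding argument. Both arguments are specific to the plane.

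\medskip

Section 2 contains the symmetry criterion. Theorem \ref{B} is proved in Section 3, and the proof of Theorem \ref{A} is completed in Section 4. We end with some comments in Section 5.

\medskip

{\bf Notation:} Points of $\R^2$ are written $z=(x,y)$, and $B_r$ is the disk of radius $r$ centered at the origin. We put $q=|\nabla u|$ and $t_+=\max\{t,0\}$. Integrals over curves are taken with respect to arc length. The letter $C$ denotes positive constants which may depend on $u$ and $f$, but not on the level under consideration.

\section{Symmetry from a gradient estimate on level curves}

We first collect some elementary facts about a ground state $u$. Testing the equation with $\zeta(\cdot-z)$, where $\zeta\in C_c^\infty$, and letting $|z|\to\infty$, we find that $f(0)=0$. Interior estimates then give $\nabla u\to0$ at infinity. Since $f(u)$ is locally Lipschitz, $u\in W^{3,r}_{loc}$ for all $r<\infty$. The sets $\{u\ge s\}$, $s>0$, are compact. By Sard's theorem almost every $s>0$ is a regular value of $u$.

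\begin{proposition}\label{crit}
Let $u$ be a ground state and let $s_j\to0$ be positive regular values of $u$. Let $\Omega_j$ be a union of connected components of $\{u>s_j\}$, with $0\in\Omega_j$. If
$$\int_{\partial\Omega_j}q^2\to0,$$
then $u$ is radially symmetric and strictly decreasing.
\end{proposition}

The proof is an infinitesimal form of the continuous Steiner symmetrization of \cite{brock0,brock}. The use of a bounded speed, and of the interaction between two intervals, follows Carrillo, Hittmeir, Volzone and Yao \cite{chvy}. See also \cite{ghpy,yang} for recent variants of the method. We give all the details.

For $\e>0$ and two intervals $I=(a,b)$, $I'=(a',b')$ with midpoints $m$, $m'$, define
$$K_\e(I,I')=|I'\cap(a-\e,a+\e)|-|I'\cap(b-\e,b+\e)|.$$

\begin{lemma}\label{intervals}
We have $K_\e(I',I)=-K_\e(I,I')$ and $(m-m')K_\e(I,I')\ge0$. If $|a-a'|,|b-b'|\le\e$ and $b-a',\,b'-a\ge\e$, then $K_\e(I,I')=2(m-m')$.
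\end{lemma}

\begin{proof}
Let $k(r)=\max\{-\e,\min\{\e,r\}\}$. Then
$$K_\e(I,I')=k(b'-a)-k(a'-a)-k(b'-b)+k(a'-b),$$
which gives the last assertion. Let $l,l'$ be the half-lengths of $I,I'$, let $d=m-m'$, and put $k_d(r)=k(d+r)+k(d-r)$. As $k$ is odd,
$$K_\e(I,I')=k_d(|l-l'|)-k_d(l+l').$$
This is odd in $d$ and symmetric in $l,l'$. For $d,r\ge0$ we have $k_d'(r)=k'(d+r)-k'(d-r)\le0$ almost everywhere. Hence $K_\e\ge0$ if $d\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Let $\mathcal O$ be the set of pairs $(s,y)$ such that $s>0$ is a regular value of the function $u(\cdot,y)$. It is open, and it has full measure in $(0,\infty)\times\R$ by the theorems of Sard and Fubini. For $(s,y)\in\mathcal O$ the set $\{x:\ u(x,y)>s\}$ has finitely many components $I=(x^-,x^+)$, which we call \emph{chords}. Locally in $\mathcal O$, the endpoints $x^\pm$ and the midpoint $m$ of a chord are $C^1$ functions of $(s,y)$. We will show that $m$ is locally constant.

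\medskip

{\bf Step 1. } A linear functional.

\medskip

Fix $j$. For small $\eta>0$ take a smooth convex function $\chi$ with $\chi=0$ in $(-\infty,s_j]$ and $\chi'=1$ in $[s_j+\eta,\infty)$. Define $v=\chi(u)$ in $\Omega_j$ and $v=0$ elsewhere, so that $v\in C_c^2(\R^2)$.

Let $\mathcal X$ be the set of triples $(s,y,I)$, where $(s,y)\in\mathcal O$, $s>s_j$, and $I$ is a chord with $I\times\{y\}\subset\Omega_j$. We endow it with the measure $\nu$ given by $\chi'(s)\,ds\,dy$ times the counting measure in $I$. The layer cake formula and the area formula in one variable give
\begin{align}
v(x,y)&=\int\chi'(s)\sum_I1_I(x)\,ds,\label{cake}\\
\int_{\mathcal X}\big(h(x^-,y)+h(x^+,y)\big)\,d\nu&=\int_{\R^2}h\,|v_x|\,dz\label{area}
\end{align}
for continuous $h$. In particular $\nu$ is finite. We define
$$\mathcal L(h)=\int_{\mathcal X}\arctan(m)\,\big(h(x^-,y)-h(x^+,y)\big)\,d\nu.$$
Then $\mathcal L$ is continuous for uniform convergence, and $\mathcal L(h)=0$ if $h$ is a function of $u$ in $\Omega_j$. In $\Omega_j$ we have $\Delta v=\chi''(u)q^2-\chi'(u)f(u)$. By \eqref{area} and the coarea formula,
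\begin{equation}\label{upper}
\begin{split}
\mathcal L(\Delta v)&\le\frac\pi2\int_{\Omega_j}\chi''(u)\chi'(u)\,q^3\,dz\\
&=\frac\pi2\int\chi''(s)\chi'(s)\Big(\int_{\Omega_j\cap\{u=s\}}q^2\Big)ds.
\end{split}
\end{equation}
Since $s_j$ is a regular value and $\int\chi''\chi'=\frac12$, the right hand side tends to $\frac\pi4\int_{\partial\Omega_j}q^2$ as $\eta\to0$.

\medskip

{\bf Step 2. } A lower bound for $\mathcal L(\Delta v)$.

\medskip

Let $A_\e v(z)$ be the mean of $v$ over $z+(-\e,\e)^2$. Then $6\e^{-2}(A_\e v-v)\to\Delta v$ uniformly as $\e\to0$. Moreover $\mathcal L(v)=0$. By \eqref{cake},
$$\mathcal L(A_\e v)=\frac1{4\e^2}\iint_{|y-y'|<\e}\arctan(m)\,K_\e(I,I')\,d\nu\,d\nu'.$$
Using the antisymmetry of $K_\e$ we obtain
\begin{equation}\label{double}
\mathcal L(\Delta v)=\lim_{\e\to0}\frac3{4\e^4}\iint_{|y-y'|<\e}(\arctan m-\arctan m')\,K_\e(I,I')\,d\nu\,d\nu'.
\end{equation}
The integrand is nonnegative by Lemma \ref{intervals}.

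Now fix a $C^1$ family of chords, parametrized by $\xi=(s,y)$ in a small closed disk $N\subset\mathcal O$. Choose $c\in(0,1)$ such that $x^\pm$ are $1/c$-Lipschitz in $N$. Every closed disk $\overline{B_r}$ lies in $\Omega_j$ for large $j$, because it is connected and $u$ has a positive minimum on it. So, for large $j$ and small $\eta$, our family is contained in $\mathcal X$ and $\chi'=1$ on it.

Keep in \eqref{double} only the pairs of chords of this family with $|\xi-\xi'|<c\e$. For these, $K_\e=2(m-m')$ once $\e$ is small. Therefore
\begin{align*}
\mathcal L(\Delta v)&\ge\lim_{\e\to0}\frac3{2\e^4}\iint_{\substack{\xi,\xi'\in N\\ |\xi-\xi'|<c\e}}(\arctan m-\arctan m')(m-m')\,d\xi\,d\xi'\\
&=\frac{3\pi c^4}{8}\int_N\frac{|\nabla m|^2}{1+m^2}\,d\xi.
\end{align*}
The last quantity does not depend on $j$ or $\eta$. We combine this with \eqref{upper}, and let first $\eta\to0$ and then $j\to\infty$. It follows that $m$ is equal to a constant $\lambda$ in $N$.

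\medskip

{\bf Step 3. } Conclusion.

\medskip

The function $w(x,y)=u(x,y)-u(2\lambda-x,y)$ vanishes at the points $(x^-(s,y),y)$, $(s,y)\in N$, and these fill a set with nonempty interior. Moreover $\Delta w+b(z)w=0$ in $\R^2$ with $b\in L^\infty_{loc}$, since $u>0$. By unique continuation (\cite[Theorem 17.2.6]{hor}), $w\equiv0$. Thus the perpendicular bisector of any chord is an axis of symmetry of $u$.

The same holds after any rotation of the coordinates, and there are chords in every direction. All axes of symmetry pass through the center of mass $p$ of the set $\{u>u(0)/2\}$. Hence $u(z)=U(|z-p|)$.

If $U$ were not nonincreasing, a line through $p$ would contain a chord whose midpoint is different from $p$. This is impossible, so $U'\le0$. Finally, suppose that $U'(r_0)=0$ for some $r_0>0$. Then $U''(r_0)=0$, so that $f(U(r_0))=0$. By uniqueness for the radial equation $U$ is constant, a contradiction.
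\end{proof}

\section{An estimate for the pressure. Proof of Theorem \ref{B}}

In this section we assume (B1). We fix a regular value $\delta$ of $u$ with $0<\delta<\min_{\overline{B_R}}u$. Let
$$P=\tfrac12q^2+F(u).$$
This is a $C^1$ function which tends to $0$ at infinity. By (B1),
\begin{equation}\label{nocrit}
q>0\quad\mbox{ in }\{u\le\delta\}\cap\{P>0\}.
\end{equation}
In the set $\{q>0\}$ we define
$$n=\frac{\nabla u}{q},\qquad Y=\frac{\nabla P}{q^2}.$$
The equation gives $\nabla P=D^2u\,\nabla u-\Delta u\,\nabla u$, that is,
$$P_x=u_yu_{xy}-u_xu_{yy},\qquad P_y=u_xu_{xy}-u_yu_{xx}.$$
Writing locally $n=(\cos\theta,\sin\theta)$, this means that $Y=(-\theta_y,\theta_x)$. Consequently
\begin{equation}\label{ident}
\dv Y=0,\qquad \dv n=-Y\cdot n\qquad\mbox{ in }\{q>0\}.
\end{equation}
These identities are known. The flow angle $\theta$ is used in \cite{hn}, and the equation for the pressure in \cite{glxx}. Note that $Y$ is continuous and belongs to $W^{1,r}_{loc}$ in $\{q>0\}$, which justifies the integrations by parts below.

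The first lemma expresses the bound on the winding of $\nabla u$.

\begin{lemma}\label{winding}
Let $\kappa=\int_{\{u=\delta\}}|Y\cdot n|$. For every Borel function $h\ge0$,
$$\int_{\{u<\delta,\ P>0\}}h(P)\,\frac{|\nabla P|^2}{q^2}\,dz\le\kappa\int_0^\infty h(t)\,dt.$$
\end{lemma}

\begin{proof}
It suffices to treat $h\in C_c((0,\infty))$. Let $\Theta(t)=\int_0^th$. By \eqref{nocrit}, the field $\Theta(P)Y$ is well defined in $\{u\le\delta\}$, where it has compact support. Its divergence is $h(P)|\nabla P|^2/q^2$. The outer normal to $\{u<\delta\}$ is $n$, so the left hand side equals $\int_{\{u=\delta\}}\Theta(P)\,Y\cdot n$.
\end{proof}

The next estimate is the core of the proof. Let us write
$$F^*(a)=\max_{[0,a]}F\ge0.$$

\begin{proposition}\label{pressure}
There is $C>0$ such that, for every regular value $a\in(0,\delta)$,
$$\int_{\{u=a\}}\big(P-F^*(a)\big)_+\le Ca.$$
\end{proposition}

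\begin{proof}
Put $t_0=F^*(a)$ and fix $\e>0$. Take a smooth convex function $g$ with $g=0$ in $(-\infty,t_0+\e]$ and $g'=1$ in $[t_0+2\e,\infty)$. For $t>t_0$ and $s\in[0,a]$ define
$$Q(t,s)=\sqrt{2(t-F(s))},\qquad \Psi(t,s)=\int_s^a\Big(g'(t)Q(t,\sigma)-\frac{g(t)}{Q(t,\sigma)}\Big)d\sigma,$$
and set $\Psi=0$ for $t\le t_0$. Then $\Psi$ is $C^1$, and $Q(P,u)=q$ where $P>t_0$. Consider the field
$$Z=g(P)\,n+\Psi(P,u)\,Y\qquad\mbox{ in }\{u\le a\}.$$
It is supported in the compact set $\{u\le a,\ P\ge t_0+\e\}$, where $q>0$. By \eqref{ident},
\begin{align*}
\dv\big(g(P)n\big)&=\big(g'(P)q^2-g(P)\big)\,Y\cdot n,\\
\dv\big(\Psi(P,u)Y\big)&=\Psi_t(P,u)\frac{|\nabla P|^2}{q^2}-\big(g'(P)q^2-g(P)\big)\,Y\cdot n.
\end{align*}
We add these formulas and integrate. Since $\Psi(t,a)=0$, we get
\begin{equation}\label{main}
\int_{\{u=a\}}g(P)=\int_{\{u<a\}}\Psi_t(P,u)\,\frac{|\nabla P|^2}{q^2}\,dz.
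\end{equation}

Next, $Q_t=1/Q$, and hence
$$\Psi_t(t,s)=\int_s^a\Big(g''(t)Q(t,\sigma)+\frac{g(t)}{Q(t,\sigma)^3}\Big)d\sigma.$$
Let $T=\sup P$. For $t_0<t\le T$ we have $t-t_0\le Q^2\le C$ and $0\le g(t)\le t-t_0$. So
$$\Psi_t(t,s)\le a\Big(Cg''(t)+(t-t_0)^{-1/2}\Big).$$
The integral of the right hand side over $(t_0,T]$ is at most $Ca$. By \eqref{main} and Lemma \ref{winding}, $\int_{\{u=a\}}g(P)\le Ca$. We conclude by letting $\e\to0$.
\end{proof}

On the curve $\{u=a\}$ we have $P-F^*(a)=\frac12q^2-(F^*(a)-F(a))$. So Proposition \ref{pressure} gives \eqref{small} at the levels where $F=F^*$. When $F$ is negative near $0$ there are no such levels, and we will need a bound on the size of $\{u>a\}$.

\begin{lemma}\label{size}
Assume that $F<0$ in $(0,\delta_1]$, and take $R_0$ such that $u<\delta_1$ for $|z|\ge R_0$. Then, for $a\in(0,\delta_1)$,
$$\{u>a\}\subset B_{R_0+\ell(a)},\qquad\mbox{where }\ \ell(a)=\int_a^{\delta_1}|F(s)|^{-1/2}\,ds.$$
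\end{lemma}

\begin{proof}
Choose $0<\e\le\frac12\min_{[a,\delta_1]}|F|$ such that $-\e$ is a regular value of $F$. Let $b\in(0,a)$ be the largest number below $\delta_1$ with $F(b)=-\e$, so that $f(b)\ne0$. Let $V$ solve
$$-V''=f(V),\qquad V(0)=\delta_1,\qquad V'(0)=-\sqrt{2(|F(\delta_1)|-\e)}.$$
Then $(V')^2=2(|F(V)|-\e)$. The function $V$ decreases to the value $b$ at a finite time $\tau$, and it is even with respect to $\tau$. It takes the value $a$ at some time $\tau_a\le\ell(a)$.

Given a unit vector $e$ and $c\ge R_0$, we compare $u$ with $V(z\cdot e-c)$ in the strip $c\le z\cdot e\le c+2\tau$. Since $V\ge b$ and $u\to0$, we have $u<V(z\cdot e-c)$ for large $c$, and any contact point lies in a fixed compact set. On the boundary of the strip, $u<\delta_1=V$. As $c$ decreases, a first contact would thus be interior, against the strong maximum principle. So the inequality holds for all $c\ge R_0$.

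If $|z|\ge R_0+\ell(a)$, we take $e=z/|z|$ and $c=|z|-\tau_a$, and obtain $u(z)<a$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $G(s)=\int_{\{u=s\}}q^2$. By Proposition \ref{crit}, it is enough to find regular values $s_j\to0$ with $G(s_j)\to0$.

\medskip

{\bf Case 1: $F$ is positive at points arbitrarily close to $0$.} Take $s_0\in(0,\delta)$ with $F(s_0)>0$. The Lipschitz function $F$ maps the set $\{a\in[0,s_0]:F(a)=F^*(a)\}$ onto a set containing $[0,F(s_0)]$. So the first set has positive measure, and it contains a positive regular value $a$ of $u$. Proposition \ref{pressure} gives $G(a)\le Ca\le Cs_0$. Since $s_0$ can be arbitrarily small, we are done.

\medskip

{\bf Case 2: $F\le0$ near $0$.} Suppose by contradiction that there are $c>0$ and $\delta_1\in(0,\delta)$ such that $G(s)\ge2c$ for all regular values $s\in(0,\delta_1]$. We may assume that $F\le0$ in $[0,\delta_1]$, so that $F^*=0$ there.

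At the points of $\{u=s\}$ where $q^2>4|F(s)|$ we have $q^2<4P$. By Proposition \ref{pressure}, these points contribute at most $Cs$ to $G(s)$. Taking a smaller $\delta_1$, we may assume that $Cs\le c$. Hence
$$c\le\int_{\{u=s,\ q^2\le4|F(s)|\}}q^2\le8|F(s)|^{3/2}\int_{\{u=s\}}\frac1q.$$
By the coarea formula, for every $a\in(0,\delta_1)$,
\begin{equation}\label{vol}
\int_a^{\delta_1}|F(s)|^{-3/2}\,ds\le\frac8c\,|\{u>a\}|<\infty.
\end{equation}
As $F$ is Lipschitz, this shows that $F$ does not vanish in $(0,\delta_1]$. So Lemma \ref{size} applies. Together with H\"older's inequality and \eqref{vol}, it gives
$$\ell(a)^3\le\delta_1^2\int_a^{\delta_1}|F(s)|^{-3/2}\,ds\le C\big(R_0+\ell(a)\big)^2.$$
Therefore $\ell(a)$ stays bounded as $a\to0$. By Lemma \ref{size} again, $u$ has compact support. This contradicts $u>0$ and finishes the proof. \qed

\section{The diameter of the superlevel sets. Conclusion of the proof of Theorem \ref{A}}

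Under (A1), Theorem \ref{A} is a particular case of Theorem \ref{B}. From now on we assume (A2), so that $f$ is Lipschitz in $[0,\max u]$. Since $f(0)=0$, the function $u$ is a positive solution of $\Delta u+b(z)u=0$ with $b=f(u)/u\in L^\infty(\R^2)$. The Harnack inequality and the interior gradient estimate (see \cite{gt}) yield
\begin{equation}\label{harnack}
q\le Cu\quad\mbox{ in }\R^2.
\end{equation}

We now have no information on the critical points of $u$, and $\{u>a\}$ could have very many components. However, Proposition \ref{crit} allows us to work with only one of them. For $a\in(0,\max u)$ with $F(a)>0$, define
$$\rho(a)=\frac{16\,a\sqrt{\omega(a)}}{F(a)}.$$

\begin{proposition}\label{diam}
Every connected component of $\{u>a\}$ has diameter at most $2\rho(a)$.
\end{proposition}

Sliding a compactly supported subsolution is a classical device, see for instance \cite{cs}. Here we slide it across a curve, which in the plane separates a strip.

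\begin{proof}
We write $\rho=\rho(a)$ and $\omega=\omega(a)$.

\medskip

{\bf Step 1. } There is $v\in C^2(B_\rho)\cap C(\overline{B_\rho})$, $v\not\equiv0$, such that $0\le v\le a$ and $-\Delta v\le f(v)$ in $B_\rho$, and $v=0$ on $\partial B_\rho$.

\medskip

Let $l=a/\sqrt\omega$. Since $\omega\ge F(a)$, we have $\rho\ge16\,l$. For the function $v_0(z)=a\min\{1,(\rho-|z|)/l\}$,
$$\int_{B_\rho}\Big(\frac{|\nabla v_0|^2}2-F(v_0)\Big)\le\frac{3\omega}2\cdot2\pi\rho\,l-F(a)\frac{\pi\rho^2}4=-\pi\rho\,a\sqrt\omega<0.$$
Let $f_k(s)=\min\{f(s),k(a-s)\}$ in $[0,a]$, extended by constants to the left and to the right. Then $f_k$ is bounded and Lipschitz, $f_k(0)=0$ and $f_k(a)\le0$. As $k\to\infty$, its primitive $F_k(s)=\int_0^sf_k$ tends to $F$ uniformly in $[0,a]$.

For large $k$, the functional $\int_{B_\rho}(\frac12|\nabla v|^2-F_k(v))$ thus has a negative minimum in $H_0^1(B_\rho)$. A minimizer $v$ is a nonzero classical solution of $-\Delta v=f_k(v)$. The maximum principle gives $0\le v\le a$, and then $f_k(v)\le f(v)$.

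\medskip

{\bf Step 2. } Conclusion.

\medskip

Suppose that a component of $\{u>a\}$ has diameter greater than $2\rho$. After a rigid motion, it contains a path $\gamma$ from a point with $y>\rho$ to a point with $y<-\rho$. This path separates the two ends of the strip $S=\{|y|<\rho\}$. Let $D$ be the component of $S\setminus\gamma$ which contains the points of $S$ with large positive $x$. Then $x$ is bounded from below in $D$, and $\partial D\subset\gamma\cup\partial S$.

Extend $v$ by zero and let $v_c(x,y)=v(x-c,y)$. For every $c$ we have $u>v_c$ on $\partial D$, because $u>a$ on $\gamma$ and $v_c=0$ on $\partial S$. If $c$ is very negative, then $v_c=0<u$ in $\overline D$. If $c$ is very large, then $u<v_c$ somewhere in $D$, since $u\to0$ at infinity. So there is a first value of $c$ such that $u\ge v_c$ in $\overline D$, with equality at some point $z_0$.

The point $z_0$ belongs to $D\cap(B_\rho+(c,0))$. Let $D'$ be the component of this set which contains $z_0$. By the strong maximum principle, $u=v_c$ in $D'$. But $u>v_c$ on $\partial D'$, a contradiction.
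\end{proof}

\subsection{Proof of Theorem \ref{A}}
By continuity and Sard's theorem, we may assume that the numbers $s_j$ in (A2) are regular values of $u$, smaller than $u(0)$. Let $\Omega_j$ be the component of $\{u>s_j\}$ containing the origin, and let $\rho_j=\rho(s_j)$. By Proposition \ref{diam}, $\partial\Omega_j\subset\overline{B_{2\rho_j}}$.

Take $\zeta\in C_c^\infty(B_{4\rho_j})$ with $0\le\zeta\le1$, $\zeta=1$ in $B_{2\rho_j}$ and $|\Delta\zeta|\le C\rho_j^{-2}$. We apply the divergence theorem to $\zeta\nabla u$ in $\{u<s_j\}$:
\begin{align*}
\int_{\partial\Omega_j}q\le\int_{\{u=s_j\}}\zeta\,q&=-\int_{\R^2}\min\{u,s_j\}\,\Delta\zeta-\int_{\{u<s_j\}}\zeta\,f(u)\\
&\le C\big(s_j+M(s_j)\rho_j^2\big).
\end{align*}
By \eqref{harnack}, $q\le Cs_j$ on $\partial\Omega_j$. Therefore
$$\int_{\partial\Omega_j}q^2\le C\Big(s_j^2+\frac{s_j^3\,M(s_j)\,\omega(s_j)}{F(s_j)^2}\Big)\to0,$$
and Proposition \ref{crit} concludes the proof. \qed

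\section{Further comments and remarks}

Theorem \ref{B} cannot be reduced to the finite energy case, even if $f$ is Lipschitz. Take a smooth function $w$, positive in $(0,\infty)$, with $w(r)=r$ near $0$ and
$$w(r)=\sum_{k\ge1}\frac1{k^2\cosh(r-2^k)}\qquad\mbox{ for }r\ge1.$$
Let $U(r)=\int_r^\infty w$, and define $f$ by $f(U(r))=w'(r)+w(r)/r$, extended as a constant above $U(0)$. For $r\ge1$ we have $|w'|\le w$ and $|w''|\le w$, so that
$$|f'(U(r))|=\frac{|w''+w'/r-w/r^2|}{w}\le3.$$
Hence $f$ is Lipschitz, and $u(z)=U(|z|)$ is a ground state with exactly one critical point. However,
$$\int_{\R^2}|\nabla u|^2\ge c\sum_{k\ge1}2^kk^{-4}=\infty.$$

\medskip

Let us finally indicate what is not proved here. The nonlinearity with primitive
$$F(s)=e^{-1/s}-s^4\sin^2(1/s)$$
near $0$ is Lipschitz, and it satisfies neither (A1) nor (A2). For it, Theorem \ref{B} only shows that a nonradial ground state would have critical points arbitrarily far away with $F(u)>0$. Each such point may add to the winding of $\nabla u$, so that Lemma \ref{winding} is lost. At the same time, the diameter bound of Proposition \ref{diam} is too large for the argument of Section 4. We expect that all planar ground states are radial. By Proposition \ref{crit}, it would be enough to prove \eqref{small} in the remaining cases.

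\end{document}
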